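# An improved upper bound for Lebesgue's universal covering problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a convex set of area less than 0.8440818 that contains a congruent copy of every planar set of diameter one. The best previous bound was 0.8440935944, due to Gibbs. Earlier constructions start from an arbitrary regular hexagon circumscribed about a body of constant width. We choose the hexagon by a winding number argument, and this allows a deeper cut at one corner. The proof is elementary and uses no computer search.

## 1. Introduction

A *universal cover* is a convex subset of the plane that contains an isometric copy of every planar set of diameter 1. Reflections are allowed. In 1914 Lebesgue asked for the infimum $a$ of the areas of universal covers. The main known upper bounds are as follows.

| Source | Upper bound for $a$ |
|---|---|
| Pál, 1920 [7] | $2-2/\sqrt3=0.84529946\ldots$ |
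| Sprague, 1936 [8] | $0.844137708436$ |
| Hansen, 1992 [5] | about $4\cdot10^{-11}$ below Sprague's |
| Baez, Bagdasaryan and Gibbs, 2015 [1], following [3] | $0.8441153$ |
| Gibbs, 2018 [4] | $0.8440935944$ |

Gibbs's bound is quoted as the current record in the 2026 paper [6]. The lower bound $0.832$ of Brass and Sharifi [2] has recently been raised to $0.833$ by Xie [10], to $0.834$ by Zeng [11], and to $0.8344$ by Mishra [6].

**Theorem.** *There is a convex universal cover of area less than $0.8440818$.*

This improves the bound of [4] by more than $1.17\cdot10^{-5}$ and that of [1] by more than $3.3\cdot 10^{-5}$. Gibbs's simulations [3] suggested that $a$ is around $0.84408$, and our bound agrees with that estimate to five decimal places. We do not claim that our cover is optimal.

Several ingredients are known. The circumscribed hexagon and the removal of two corners are due to Pál. The idea of slanting these two cuts comes from [3, 1]. Trimming by unit arcs is due to Sprague and was extended in [3, 4]. Our Lemma 6 and the reflections in Section 5 are adapted from Gibbs [4]. We reprove all of these in the form we need.

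The new ingredients are Lemmas 2 and 3. A body of constant width may have several circumscribed regular hexagons. The proofs in [1, 4] fix any one of them and then use only its twelve symmetries. Lemma 2 shows that some circumscribed hexagon satisfies an extra sign condition. Lemma 3 implies that, in such a hexagon, a body and its mirror image cannot both cross a certain line.

## 2. Notation and the cover

### Support functions

Angles are in degrees, and $u(\theta)=(\cos\theta,\sin\theta)$. An *orbiform* is a compact convex set $K$ whose support function $h(\theta)=\max_{X\in K}X\cdot u(\theta)$ satisfies
$$h(\theta)+h(\theta+180^\circ)=1 .$$
An orbiform has diameter 1. The only result we quote is the classical fact that every planar set of diameter 1 is contained in an orbiform (see [9]). It therefore suffices to cover orbiforms.

For real $q$ put
$$v_q(s)=\tfrac12\cos s+q\sin s,\qquad b_q(s)=1-\tfrac12\cos s+q\sin s .$$
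Then $b_q(s)=1-v_{-q}(s)=v_{q+\tan(s/2)}(s)$.

**Lemma 1.** *Let $h$ be a support function.*

(a) *Let $V\in\mathbb R^2$ and $\psi(\theta)=h(\theta)-V\cdot u(\theta)$. Suppose $\theta_1<\theta_2<\theta_3<\theta_1+180^\circ$ and $\psi(\theta_1)\le0\le\psi(\theta_2)$. Then $\psi(\theta_3)\ge0$, with strict inequality if $\psi(\theta_1)<0$ or $\psi(\theta_2)>0$.*

(b) *Suppose $h(\theta)=\frac12$ and $0<s\le s'<180^\circ$. If $h(\theta+s)\ge v_q(s)$, then $h(\theta+s')\ge v_q(s')$. The same holds with both inequalities strict.*

*Proof.* We have $u(\theta_2)=k_1u(\theta_1)+k_3u(\theta_3)$ with $k_1,k_3>0$. Hence $\psi(\theta_2)\le k_1\psi(\theta_1)+k_3\psi(\theta_3)$, which gives (a). For (b), take $V=\frac12u(\theta)+q\,u(\theta+90^\circ)$. ∎

Let $H$ be the regular hexagon $\{X: X\cdot u(60^\circ j)\le\frac12\text{ for all }j\in\mathbb Z\}$, and let $K\subset H$ be an orbiform. Then $h(60^\circ j)=\frac12$, so $K$ touches each side at a point
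$$P_j=\tfrac12u(60^\circ j)+p_j\,u(60^\circ j+90^\circ).$$
Since $|P_j-P_{j+3}|\le1$, we must have $P_j-P_{j+3}=u(60^\circ j)$. So the contact points are unique, and $p_{j+3}=-p_j$. From $P_j\cdot u(\theta)\le h(\theta)\le 1+P_{j+3}\cdot u(\theta)$ we get
$$v_{p_j}(s)\le h(60^\circ j+s)\le b_{p_j}(s)\qquad\text{for all real }s. \tag{1}$$

In the *chart* $[\theta,\pm]$, the coordinates $(x,y)$ of a point $X$ are defined by
$$X=(\tfrac12-y)\,u(\theta)+x\,u(\theta\pm90^\circ).$$
Thus $y$ is the depth below the line $X\cdot u(\theta)=\frac12$. For $0<s\le90^\circ$,
$$\begin{aligned}X\cdot u(\theta\pm s)\le v_q(s)&\iff x-y\cot s\le q,\\ X\cdot u(\theta\pm s)\le b_q(s)&\iff x-y\cot s-\tan(s/2)\le q.\end{aligned}\tag{2}$$

### Constants

Put $t=\frac18$, $\tau=0.0695$ and $e=0.1334$. Define acute angles by
$$\tan\tfrac\omega2=\tfrac14,\quad \kappa=60^\circ-\omega,\quad \cos\gamma=\tfrac34+\tfrac{\sqrt3}{16},\quad \tan\tfrac\lambda2=\tau,\quad \tan\tfrac\delta2=\tfrac1{20},\quad\tan\mu=0.058 .$$
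Then $\cos\omega=\frac{15}{17}$ and $\sin\omega=\frac8{17}$. Approximately,
$$\omega=28.07^\circ,\quad\kappa=31.93^\circ,\quad\gamma=30.88^\circ,\quad\lambda=7.95^\circ,\quad\delta=5.72^\circ,\quad\mu=3.32^\circ.$$
Also put
$$T=\tfrac12\tan\tfrac\kappa2=\frac{17\sqrt3-16}{94}=0.143030465\ldots,\qquad G=\sin\gamma-\tfrac{\sqrt3}4+\tfrac1{16}=0.142713843\ldots$$
Direct expansion gives
$$v_t(\omega)=v_T(\kappa)=\tfrac12,\qquad 1-v_t(\omega+s)=b_t(s),\qquad b_t(\kappa-\gamma)=v_G(\gamma). \tag{3}$$
The last identity follows from the middle one and $v_G(\gamma)+v_t(60^\circ-\gamma)=\cos^2\gamma+\sin^2\gamma=1$.

### The cover

Let $O$ be the octagon
$$O=\{X\in H:\ X\cdot u(120^\circ+\omega)\le\tfrac12,\ \ X\cdot u(240^\circ+\omega)\le\tfrac12\}.$$
Let $U$ be the set of points $X\in O$ satisfying the following conditions.

- **(U1)** $X\cdot u(60^\circ-s)\le b_t(s)$ and $X\cdot u(300^\circ-s)\le b_t(s)$ for $0\le s\le90^\circ$.
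- **(U2)** $X\cdot u(120^\circ+\omega+s)\le b_t(s)$ and $X\cdot u(240^\circ+\omega+s)\le b_t(s)$ for $0\le s\le90^\circ$.
- **(U3)** $X\cdot u(s)\le b_G(s)$ for $0\le s\le90^\circ$.
- **(U4)** $X\cdot u(s)\le b_t(s)$ for $\lambda\le s\le90^\circ$.
- **(U5)** $X\cdot u(300^\circ-\mu)\le v_e(\mu)$.

The set $U$ is an intersection of closed half-planes, so it is closed and convex. We prove in Section 5 that it is a universal cover, and we bound its area in Section 6.

We say that an orbiform $K\subset H$ has a *$\lambda$-defect* if $h(\lambda)>b_t(\lambda)$. It has a *$\mu$-defect* if $h(300^\circ-\mu)>v_e(\mu)$.

## 3. Choosing the hexagon

For an orbiform $K$ define
$$g(\theta)=h(\theta)+h(\theta+120^\circ)+h(\theta+240^\circ)-\tfrac32 .$$
This function is continuous and is unchanged by translating $K$. It has period $120^\circ$ and changes sign under a shift by $180^\circ$, so
$$g(\theta+60^\circ)=-g(\theta).$$
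Its zeros correspond to the regular hexagons circumscribed about $K$.

Call $K$ *balanced* if $K\subset H$ and $g(\delta)\,g(-\delta)\le0$. A symmetry of $H$ replaces $g(\theta)$ by $\pm g(\theta)$ or $\pm g(-\theta)$. So it takes balanced orbiforms to balanced orbiforms.

**Lemma 2.** *Every orbiform is congruent to a balanced one.*

*Proof.* We claim that some $\theta_0$ satisfies
$$g(\theta_0)=0,\qquad g(\theta_0+\delta)\,g(\theta_0-\delta)\le0 .$$
Suppose not. Then at every zero $\theta$ of $g$, the numbers $g(\theta+\delta)$ and $g(\theta-\delta)$ are nonzero and have the same sign. Hence the complex-valued functions
$$Z_k(\theta)=g(\theta)+i\big[(1-k)\,g(\theta+\delta)+k\,g(\theta-\delta)\big],\qquad 0\le k\le1,$$
never vanish.

Since $Z_k(\theta+60^\circ)=-Z_k(\theta)$, the increment of $\arg Z_k$ over $[\theta,\theta+60^\circ]$ is an odd multiple of $180^\circ$. It depends continuously on $(k,\theta)$, so it is a nonzero constant $N$. But
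$$Z_1(\theta+\delta)=g(\theta+\delta)+i\,g(\theta)=i\,\overline{Z_0(\theta)},$$
which gives $N=-N$. This contradiction proves the claim.

Rotate $K$ so that $\theta_0=0$. Then translate it so that $h(0^\circ)=h(120^\circ)=\frac12$. Since $g(0^\circ)=0$, also $h(240^\circ)=\frac12$. Constant width now gives $K\subset H$, and $K$ is balanced. ∎

**Lemma 3.** *If an orbiform $K\subset H$ has a $\lambda$-defect, then $g(\delta)>0$.*

*Proof.* Choose $Q\in K$ with $Q\cdot u(\lambda)>b_t(\lambda)$, and let $(x,y)$ be its coordinates in the chart $[0^\circ,+]$. Then $y\ge0$, and by (2),
$$x>0.1945+y\cot\lambda. \tag{4}$$

We bound the three terms of $g(\delta)$ from below. Since $Q\in K$, and by (1),
$$h(\delta)\ge\tfrac12\cos\delta+(x-y\cot\delta)\sin\delta,\qquad h(240^\circ+\delta)\ge\tfrac12\cos\delta+p_4\sin\delta .$$
Also by (1), $h(330^\circ)\le b_{-p_0}(30^\circ)=v_q(30^\circ)$, where $q=\tan15^\circ-p_0=2-\sqrt3-p_0$. Since $h(300^\circ)=\frac12$ and $\delta<30^\circ$, the contrapositive of Lemma 1(b) gives $h(300^\circ+\delta)\le v_q(\delta)$. Therefore
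$$h(120^\circ+\delta)\ge1-\tfrac12\cos\delta+(p_0-2+\sqrt3)\sin\delta .$$
Adding the three bounds, we obtain
$$\frac{g(\delta)}{\sin\delta}\ge x-y\cot\delta+p_0+p_4-2+\sqrt3-\tfrac12\tan\tfrac\delta2. \tag{5}$$

Next we bound $p_0$ and $p_4$. The coordinates of $Q$ in the chart $[60^\circ,-]$ are
$$x'=\tfrac{\sqrt3}4-\tfrac12x-\tfrac{\sqrt3}2y,\qquad y'=\tfrac14-\tfrac{\sqrt3}2x+\tfrac12y .$$
For any acute angles $\alpha$ and $\beta$, (1) gives $Q\cdot u(\alpha)\le b_{p_0}(\alpha)$ and $Q\cdot u(60^\circ-\beta)\le b_{p_1}(-\beta)=b_{p_4}(\beta)$. By (2),
$$p_0\ge x-y\cot\alpha-\tan\tfrac\alpha2,\qquad p_4\ge x'-y'\cot\beta-\tan\tfrac\beta2 .$$
Take $\tan\frac\alpha2=0.0344$ and $\tan\frac\beta2=\frac3{16}$. Then
$$\cot\alpha=14.51768\ldots,\quad\cot\beta=\tfrac{247}{96},\quad\cot\delta=9.975,\quad\cot\lambda=7.15949\ldots$$
Substituting in (5) gives $g(\delta)/\sin\delta\ge c_1x-c_2y-c_3$, where
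$$\begin{aligned}
c_1&=\tfrac32+\tfrac{\sqrt3}2\cot\beta>3.7282,\\
c_2&=\cot\delta+\cot\alpha+\tfrac{\sqrt3}2+\tfrac12\cot\beta<26.65,\\
c_3&=2-\tfrac{5\sqrt3}4+\tfrac12\tan\tfrac\delta2+\tan\tfrac\alpha2+\tan\tfrac\beta2+\tfrac14\cot\beta<0.72507 .
\end{aligned}$$
By (4), $c_1x>0.72513+26.69\,y$. Since $y\ge0$, it follows that $g(\delta)>0$. ∎

## 4. Orbiforms in the octagon

**Lemma 4.** *Every orbiform is congruent to a balanced orbiform contained in $O$.*

*Proof.* By Lemma 2 we may assume that $K$ is balanced. Among the three numbers $h(\omega)$, $h(120^\circ+\omega)$ and $h(240^\circ+\omega)$, either two are at most $\frac12$ or two are at least $\frac12$. A half-turn replaces $h$ by $1-h$, so we may assume the former. After a rotation by a multiple of $120^\circ$, the two numbers are $h(120^\circ+\omega)$ and $h(240^\circ+\omega)$. These rotations are symmetries of $H$, so $K$ stays balanced. ∎

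**Lemma 5.** *Let $K\subset O$ be an orbiform. Then $p_2\le t$ and $h(300^\circ-\gamma)\le v_G(\gamma)$. Moreover, every point of $K$ satisfies (U1), (U2) and (U3).*

*Proof.* For $j=2,4$, (1) gives $v_{p_j}(\omega)\le h(60^\circ j+\omega)\le\frac12=v_t(\omega)$. So $p_2,p_4\le t$. By (1) again, $h(60^\circ-s)\le b_{p_4}(s)$ and $h(300^\circ-s)\le b_{p_2}(s)$. This proves (U1).

Let $\theta\in\{120^\circ,240^\circ\}$. Then $h(\theta+180^\circ)=\frac12$ and $h(\theta+180^\circ+\omega)\ge\frac12=v_t(\omega)$. By Lemma 1(b), $h(\theta+180^\circ+\omega+s)\ge v_t(\omega+s)$ for $0\le s\le90^\circ$. By (3), this says that $h(\theta+\omega+s)\le b_t(s)$, which proves (U2).

Taking $s=\kappa-\gamma$ shows that $h(180^\circ-\gamma)$ and $h(300^\circ-\gamma)$ are both at most $v_G(\gamma)$. By (1), $v_{p_0}(\gamma)=v_{p_3}(-\gamma)\le h(180^\circ-\gamma)$, so $p_0\le G$. Now (U3) follows from (1). ∎

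The cut (U5) is a version of Gibbs's removal of the region $E_H$ in [4]. The next lemma describes the orbiforms that cross it.

**Lemma 6.** *Put $z=0.1091$. If an orbiform $K\subset O$ has a $\mu$-defect, then*

(a) $h(270^\circ)>\frac12$ *and* $h(300^\circ-\omega)>\frac12$;

(b) $p_2>z$;

(c) $h(180^\circ-\omega)<\frac12$ *and* $p_0<z$.

*Proof.* Choose a point of $K$ violating (U5), with coordinates $(x,y)$ in the chart $[300^\circ,-]$. Then $y\ge0$. Since $\cot\mu>17.24$, (2) gives
$$x>0.1334+17.24\,y. \tag{6}$$
For every acute $s$ we have $h(300^\circ-s)\le b_{p_2}(s)$, and hence
$$x-y\cot s-\tan(s/2)\le p_2\le t. \tag{7}$$

(a) Take $\tan(s/2)=0.0045$ in (7), so that $\cot s<112$. This gives $x\le0.1295+112y$. Together with (6) it yields $y>0.00004$. Hence
$$x-y\cot30^\circ>0.1334+15.5\,y>0.134>1-\tfrac{\sqrt3}2 .$$
Since $v_{1-\sqrt3/2}(30^\circ)=\frac12$, (2) gives $h(270^\circ)>\frac12$. Similarly, (6) gives $x-y\cot\omega>t$, so $h(300^\circ-\omega)>v_t(\omega)=\frac12$.

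(b) By Lemma 5 and (2), $x\le G+y\cot\gamma<0.14272+1.68\,y$. Together with (6) this gives $y<0.00932/15.56<0.0006$. Now take $\tan(s/2)=0.0173$ in (7), so that $\cot s<28.9$. We get
$$p_2>0.1334-0.0173-11.66\cdot0.0006=0.109104>z .$$

(c) Put
$$\rho=\frac1{2\cos(30^\circ-\omega)}=\frac{17}{15\sqrt3+8}=0.50028\ldots,\qquad\psi(\theta)=h(\theta)-\rho\,u(330^\circ)\cdot u(\theta).$$
Let $\eta$ be the polar angle of the vector $W=\big(\frac12+\frac{\sqrt3}2\rho,\ z+\frac12\rho\big)$. Then $0<\tan\eta<0.39$, so $0<\eta<\omega$. Also $|W|^2>0.93325^2+0.35924^2>1$. Therefore
$$\rho\cos(30^\circ-\eta)-b_{-z}(\eta)=|W|-1>0. \tag{8}$$

By (1) and part (b), $h(300^\circ+\eta)\le b_{-p_2}(\eta)<b_{-z}(\eta)$. So $\psi(300^\circ+\eta)<0$. On the other hand,
$$\psi(300^\circ+\omega)=\tfrac12-h(120^\circ+\omega)\ge0 .$$
By Lemma 1(a), $\psi>0$ on $(300^\circ+\omega,\,360^\circ]$.

At $360^\circ-\omega$ this says $h(360^\circ-\omega)>\frac12$, that is, $h(180^\circ-\omega)<\frac12$. At $360^\circ-\eta$, together with (1) and (8), it gives
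$$b_{-p_0}(\eta)\ge h(360^\circ-\eta)>\rho\cos(30^\circ-\eta)>b_{-z}(\eta).$$
Hence $p_0<z$. ∎

## 5. The covering property

**Proposition 7.** *Every orbiform is congruent to a subset of $U$.*

*Proof.* By Lemma 4 we may assume that $K\subset O$ is balanced. All the reflections below are symmetries of $H$, so they keep $K$ balanced.

*Step 1: removing a $\mu$-defect.* Suppose $K$ has a $\mu$-defect. There are two cases.

If $h(60^\circ-\omega)\le\frac12$, let $K_1$ be the mirror image of $K$ with support function $h_1(\theta)=h(300^\circ-\theta)$. Using Lemma 6(c),
$$h_1(120^\circ+\omega)=h(180^\circ-\omega)<\tfrac12,\qquad h_1(240^\circ+\omega)=h(60^\circ-\omega)\le\tfrac12 .$$
So $K_1\subset O$. The reflection takes $P_3(K)$ to $P_2(K_1)$ and reverses orientation, so $p_2(K_1)=-p_3(K)=p_0(K)<z$. By Lemma 6(b), $K_1$ has no $\mu$-defect.

If $h(60^\circ-\omega)>\frac12$, let $K_1$ instead have support function $h_1(\theta)=h(-\theta)$. Using Lemma 6(a),
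$$h_1(120^\circ+\omega)=1-h(60^\circ-\omega)<\tfrac12,\qquad h_1(240^\circ+\omega)=1-h(300^\circ-\omega)<\tfrac12 .$$
So $K_1\subset O$. Also $h_1(270^\circ)=1-h(270^\circ)<\frac12$. By Lemma 6(a), $K_1$ has no $\mu$-defect.

We may therefore assume that $K\subset O$ is balanced and has no $\mu$-defect.

*Step 2: removing a $\lambda$-defect.* Suppose $h(\lambda)>b_t(\lambda)=v_{t+\tau}(\lambda)$. Then $p_0>t$ by (1). Since $t+\tau>T>t$, Lemma 1(b) and (3) give $h(\omega)>\frac12$ and $h(\kappa)>\frac12$.

Let $K^*$ be the mirror image of $K$ with support function $h^*(\theta)=h(120^\circ-\theta)$. Then
$$\begin{aligned}
h^*(120^\circ+\omega)&=h(-\omega)\le1-v_{p_0}(\omega)<\tfrac12,\\
h^*(240^\circ+\omega)&=1-h(\kappa)<\tfrac12,\\
h^*(300^\circ-\omega)&=1-h(\omega)<\tfrac12 .
\end{aligned}$$
The first two lines show that $K^*\subset O$. The third line and Lemma 6(a) show that $K^*$ has no $\mu$-defect.

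By Lemma 3, $g(\delta)>0$. Since $K$ is balanced, $g(-\delta)\le0$. The corresponding function for $K^*$ is $g^*(\theta)=g(-\theta)$, so $g^*(\delta)\le0$. By Lemma 3 applied to $K^*$, the orbiform $K^*$ has no $\lambda$-defect.

*Step 3.* We may now assume that $K\subset O$ has neither defect. Its points satisfy (U5) by definition and (U1)–(U3) by Lemma 5. Finally, $h(180^\circ)=\frac12$ and $h(180^\circ+\lambda)\ge1-b_t(\lambda)=v_{-t}(\lambda)$. By Lemma 1(b), $h(180^\circ+s)\ge v_{-t}(s)$ for $\lambda\le s\le90^\circ$. Equivalently $h(s)\le b_t(s)$, which is (U4). Hence $K\subset U$. ∎

## 6. The area

The octagon $O$ is circumscribed about the circle of radius $\frac12$ centred at the origin. Its exterior angles are $60^\circ$ (four times), $\omega$ (twice) and $\kappa$ (twice). So
$$\operatorname{area}(O)=\frac1{\sqrt3}+t+T .$$
We bound $\operatorname{area}(U)$ by exhibiting non-overlapping regions of $O\setminus U$.

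The radii to the eight points of tangency divide $O$ into kites. Consider the kite between two consecutive normals $\theta$ and $\theta+\varphi$. In either of the charts $[\theta,+]$ and $[\theta+\varphi,-]$, it is given by
$$x\ge0,\qquad y\ge0,\qquad y\ge\big(x-\tfrac12\tan\tfrac\varphi2\big)\tan\varphi,\qquad x\le(\tfrac12-y)\tan\varphi .$$
Below we use only $\varphi\in\{\kappa,60^\circ\}$ and regions with $x\le0.29$ and $y\le0.02$. For these the last inequality holds automatically.

For $0\le w<1$ put
$$c(w)=1-\sqrt{1-w^2},\qquad I(w)=\int_0^wc(\xi)\,d\xi .$$
Substituting $\sin s=x-q$ in (2), with $s$ acute, gives
$$X\cdot u(\theta\pm s)\le b_q(s)\ \Longrightarrow\ y\ge c(x-q). \tag{9}$$

### The kite between $0^\circ$ and $60^\circ$

Put $r=\frac1{2\sqrt3}$. The axis of this kite cuts it into two triangles. In the charts $[60^\circ,-]$ and $[0^\circ,+]$ respectively, each triangle is given by $y\ge0$ and $0\le x\le r-y/\sqrt3$. Put $w_1=0.1565$. Then $c(w_1)=0.012322041\ldots$ and $t+w_1+c(w_1)/\sqrt3<r$.

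In the chart $[60^\circ,-]$, (U1) and (9) show that $U$ misses the region
$$t\le x\le r-y/\sqrt3,\qquad 0\le y<\min\{c(x-t),\,c(w_1)\}.$$
Its area is
$$J=I(w_1)+c(w_1)(r-t-w_1)-\frac{c(w_1)^2}{2\sqrt3}.$$

In the chart $[0^\circ,+]$, put $w_2=0.0687$, so that $t+\tau<G+w_2<t+\sin\lambda<t+w_1$. Here $U$ misses three regions.

- By (U3) and (9), it misses the region $G\le x\le G+w_2$, $0\le y<c(x-G)$. This has area $I(w_2)$.
- By (U4) with $s=\lambda$, it misses the trapezoid $G+w_2\le x\le t+\sin\lambda$, $0\le y<(x-t-\tau)\tan\lambda$. This has area
$$L=\tfrac12\tan\lambda\,\big[(\sin\lambda-\tau)^2-(G+w_2-t-\tau)^2\big].$$
- By (U4) and (9), it misses the part with $x\ge t+\sin\lambda$ of the region that defined $J$, now read in this chart. This has area $J-I(\sin\lambda)$.

So the area removed from this kite is at least $2J-I(\sin\lambda)+I(w_2)+L$.

### The two kites of angle $\kappa$

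Use the charts $[120^\circ+\omega,+]$ and $[240^\circ+\omega,+]$, and put $w_3=0.0183$. By (U2) and (9), in each of the two kites $U$ misses the region
$$t\le x\le t+w_3,\qquad \max\{0,(x-T)\tan\kappa\}\le y<c(x-t). \tag{10}$$
Its area is at least the integral of the upper limit for $y$ minus the lower limit, namely
$$S=I(w_3)-\tfrac12(t+w_3-T)^2\tan\kappa .$$
Every point of (10) has depth less than $c(w_3)<0.00017$.

The kite between $240^\circ+\omega$ and $300^\circ$ contains one more such region. In the chart $[300^\circ,-]$, define
$$f(x)=\begin{cases}c(x-t),&t\le x\le0.1341,\\ 0.058\,(x-e),&0.1341<x\le0.14365.\end{cases}$$
By (U1), (9) and (U5), $U$ misses the region
$$t\le x\le0.14365,\qquad\max\{0,\tfrac58(x-0.1427)\}\le y<f(x). \tag{11}$$
Since $\tan\kappa=0.62311\ldots<\frac58$, points of (11) satisfy $y\ge(x-0.1427)\tan\kappa$. Their depth below the side with normal $240^\circ+\omega$ is therefore
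$$y\cos\kappa+(T-x)\sin\kappa\ge(T-0.1427)\sin\kappa>0.00017 .$$
So (11) lies in the kite and is disjoint from (10). Its area is at least
$$E=I(0.0091)+0.029\,(0.01025^2-0.0007^2)-\tfrac5{16}\cdot0.00095^2 .$$

### Evaluation

We have shown that
$$\operatorname{area}(U)\le\operatorname{area}(O)-2J+I(\sin\lambda)-I(w_2)-L-2S-E .$$
For $0\le w\le0.16$, the binomial series gives
$$0\le I(w)-\Big(\frac{w^3}6+\frac{w^5}{40}+\frac{w^7}{112}\Big)\le\frac{w^9}{200}.$$
Also,
$$\sin\lambda=\frac{2\tau}{1+\tau^2}=0.138331822\ldots,\qquad \tan\lambda=\frac{2\tau}{1-\tau^2}=0.139674663\ldots,\qquad I(w_1)=0.000641207\ldots$$
These values give the following bounds.

| Quantity | Bound |
|---|---|
| $\operatorname{area}(O)$ | $<0.845380735$ |
| $J$ | $>0.000685788$ |
| $I(\sin\lambda)$ | $<0.000442455$ |
| $I(w_2)$ | $>0.000054078$ |
| $L$ | $>0.000310897$ |
| $S$ | $>0.000000998$ |
| $E$ | $>0.000002876$ |

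Adding them,
$$\operatorname{area}(U)<0.844081767<0.8440818 .$$
Together with Proposition 7, this proves the Theorem. ∎
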